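\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\title{Groups definable in generic superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

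\begin{document}

\begin{abstract}
We study the groups interpretable in a generic expansion of a structure, either by new relations, functions or Skolem functions, or by a second structure placed in generic position on the same set. If the original structure is geometric, or supersimple of finite rank, we show that no new groups appear. In particular the generic superposition of two such structures has the same groups as their disjoint union. For solvable groups and for rings this holds in every theory which eliminates $\exists^\infty$. For arbitrary groups it fails already for an NIP valued field, where a generic predicate defines a new double cover of $\SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the groups that appear when two structures are combined freely. Basic model theory is taken for granted, as in \cite{Hod}. The constructions we need are reviewed in \S\ref{generic}.

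There are two standard ways of putting together structures $Z$ and $R$ without imposing any relation between them. The first is the disjoint union $(Z,R)$, in which the two sorts are fully orthogonal. Berarducci and Mamino \cite{BM} proved that, if $Z$ is superstable of finite and definable Lascar rank, a group interpretable in $(Z,R)$ is an extension of an $R$-internal group by a $Z$-internal one. Their analysis was continued in \cite{Wag} for simple $Z$, and in \cite{BEM} for unions of o-minimal structures.

The second way is to place $Z$ and $R$ on the same set in generic position, that is, to add to $(Z,R)$ a generic bijection between the sorts. Winkler \cite{Win} showed that this \emph{generic superposition} has a first order theory as soon as $Z$ and $R$ eliminate the quantifier $\exists^\infty$. Under the same hypothesis he constructed the generic expansions of a theory by relations, functions and Skolem functions. Orthogonality is now lost entirely. The functions of the two structures can be nested at will, and even stable structures typically produce a theory which is not simple \cite{KTW}.

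We want to know which groups are interpretable in the superposition. For Hrushovski's strongly minimal fusion \cite{Hru}, which is a related but stable construction, the answer is given by products of groups from the two sides, up to isogeny (see \cite{BMW1,BMW2}). In general products do not suffice.

\begin{example}[{\cite[Example 1.2]{BM}}]
If $Z=R=(\mathbb R,+,<)$, then $(Z,R)$ interprets a two-dimensional torus in which every definable subgroup internal to one of the sorts is finite.
\end{example}

So the natural question is whether every group of the superposition comes from the disjoint union. More generally, can a generic expansion create a new group? Somewhat surprisingly it can, even when it consists of a single predicate on a strongly minimal set.

\begin{example}\label{maslov}
There is an NIP valued field $K$, with a strongly minimal imaginary sort $X$, such that a generic function $P\colon X\to\F_2$ defines a double cover $G$ of $\SL_2(K)$ which has the independence property as a pure group. Hence $G$ is not even abstractly isomorphic to a group interpretable in a model of the theory of $K$.
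\end{example}

\begin{proof}
Let $\Delta<\mathbb R$ be a free $\mathbb Z_{(2)}$-module of infinite rank. Let $(K,v)$ be elementarily equivalent to $\mathbb C((\Delta))$, write again $\Delta$ for its value group, and let $X=\Delta/2\Delta$. The field is NIP \cite{Del,GS}, and $\Delta$ is stably embedded as a pure ordered group \cite{Pas}. By quantifier elimination for regular groups \cite{RZ}, a definable subset of $\Delta$ coincides on some interval with a Boolean combination of cosets of the groups $2^k\Delta$. The cosets of $2\Delta$ are dense, so $X$ is strongly minimal, and generic functions $P\colon X\to\F_2$ exist.

Put $\rho(t)=P(v(t)+2\Delta)$ for $t\in K^\times$, and $\rho(0)=0$. Let $\lambda(g)$ be the lower left entry of a matrix $g$. On $G=\SL_2(K)\times\F_2$ define
\[(g,\varepsilon)(h,\eta)=\bigl(gh,\ \varepsilon+\eta+\rho(\lambda(g)\lambda(h)\lambda(gh))\bigr).\]
This is a reduction of the classical Maslov cocycle \cite{LV}. To check associativity, take non-zero $u_0,\dots,u_3\in K^2$ and write $[ij]=\det(u_i,u_j)$. We need the four values $\tau_{ijk}=\rho([ij][jk][ki])$ to add up to zero. This is clear if two of the vectors are proportional. Otherwise, by the Pl\"ucker relation, we may renumber so that $v([01][23])=v([02][13])$. Then $\tau_{012}=\tau_{123}$ and $\tau_{013}=\tau_{023}$.

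Let $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The subgroup $U=\{(u(t),0):t\in K\}$ consists of the squares of the elements centralizing $(u(1),0)$, so it is definable in the pure group $G$. Let $w=\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),0\right)$. We have $w\,(u(t),0)\,w^{-1}=\left(\left(\begin{smallmatrix}1&0\\-t&1\end{smallmatrix}\right),\rho(t)\right)$, whence
\[S:=UwUw^{-1}U=U\cup\{(g,\rho(\lambda(g))):\lambda(g)\neq0\}.\]
For $a,b\in K^\times$ let $x_a=\left(\left(\begin{smallmatrix}0&-1/a\\a&0\end{smallmatrix}\right),0\right)$ and $y_b=\left(\left(\begin{smallmatrix}b&0\\b&1/b\end{smallmatrix}\right),0\right)$. Then $x_ay_b\in S$ if and only if $\rho(ab)=\rho(1)$. By genericity, for every $n$ there are $a_i$ ($i<n$) and $b_I$ ($I\subseteq n$) such that $\rho(a_ib_I)=\rho(1)$ exactly when $i\in I$. So the formula $xy\in S$ has the independence property.
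\end{proof}

Our main result says that this cannot happen in the presence of a dimension. Recall that a theory is \emph{geometric} if it eliminates $\exists^\infty$ and algebraic closure has the exchange property \cite{HP}. This covers strongly minimal and o-minimal theories, pseudofinite fields, and henselian fields of characteristic zero. Let us call a theory \emph{finite-dimensional} if it is geometric, or if it is supersimple of finite rank and eliminates $\exists^\infty$.

\begin{theorem*}[See \ref{main}]
Let $T$ be finite-dimensional, and let $T^*$ be a generic expansion of $T$ by relations, functions or Skolem functions on the home sort. Every group interpretable in $T^*$ is definably isomorphic to a group interpretable in $T$.
\end{theorem*}

\begin{corollary*}[See \ref{superposition}]
The generic superposition of two finite-dimensional structures interprets the same groups as their disjoint union, up to definable isomorphism.
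\end{corollary*}

There is no passage to subgroups of finite index, to isogenies or to type-definable groups. Subgroups and homomorphisms descend as well (Corollary \ref{subgroups}). Thus the structure theorems of \cite{BM,Wag,BEM} apply to superpositions. The field of Example \ref{maslov} is geometric, so there it is essential that $P$ lives on an imaginary sort.

It is also essential that $\SL_2$ is not amenable. In \S\ref{amenable} we prove a second theorem, whose only hypothesis on $T$ is the one needed to define the expansion.

\begin{theorem*}[See \ref{amenthm}, \ref{rings}, \ref{fields}]
Let $T$ eliminate $\exists^\infty$, and let $T^*$ be a generic expansion of $T$ by relations, functions, Skolem functions or bijections. Every solvable group (more generally, every amenable group) and every ring interpretable in $T^*$ is definably isomorphic to one interpretable in $T$. Every field interpretable in the generic superposition of two structures is definably isomorphic to a field interpretable in one of them.
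\end{theorem*}

Related results are known for other expansions: simple theories with stable reducts \cite{BMW1}, o-minimal structures with a dense independent set \cite{Ele}, and geometric fields with generic derivations \cite{PPR}. Their proofs build a group in the reduct from a group configuration or a group chunk. We proceed differently. A generic function remains generic if we change finitely many of its values, and the formulas defining a group $G$ then define another group $G'$. We show that there is a canonical isomorphism $G\to G'$, and deduce that $G$ does not depend on the function at all. In Example \ref{maslov}, by contrast, changing one value of $P$ changes the class of the extension.

The plan is the following. In \S\ref{generic} we treat all the expansions at once, as generic perfect matchings, and introduce their finite modifications. In \S\ref{imaginaries} we prove a fixed point lemma and use it to dispose of imaginaries. In \S\ref{rigid} we show that a group which is rigid under finite modifications comes from the reduct. In \S\ref{amenable} we prove that amenable groups are rigid. In \S\ref{dimension} we define a predimension, which is used in \S\ref{mainsec} to prove that all groups are rigid in the finite-dimensional case. The consequences for superpositions, rings and fields are drawn in \S\ref{corollaries}.

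\section{Generic expansions}\label{generic}

Let $T$ be a complete theory, possibly many-sorted. We add the imaginary sorts once and for all, so $M=M^{eq}$ for $M\models T$. We often use Neumann's lemma: if a group acts with no finite orbits, any finite set can be moved off any other finite set.

\begin{definition}
A \emph{task} is one of the following.
\begin{itemize}
\item[(a)] A $\emptyset$-definable surjection $\pi\colon D\to X$. The \emph{slots} are the elements of $X$, the \emph{edges} are the elements of $D$, and the only \emph{end} of an edge $e$ is $\pi(e)$.
\item[(b)] A pair of infinite $\emptyset$-definable sets $X,Y$. The slots are the elements of $X\sqcup Y$, the edges are the pairs $(x,y)\in X\times Y$, and the ends of $(x,y)$ are $x$ and $y$.
\end{itemize}
Given a family of tasks, a \emph{matching} is a set of edges no two of which share an end. It is \emph{perfect} if every slot is an end of one of them.
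\end{definition}

A perfect matching thus consists of a section for each task of type (a) and a bijection for each task of type (b). Functions, relations and Skolem functions are sections of suitable projections.

\begin{assumption}\label{ass}
We fix a family of tasks, and we assume that $T$ eliminates $\exists^\infty$ on the sorts of slots. Duplicating sorts, we may suppose that the slots and the edges of each task occupy sorts of their own, not used for anything else.
\end{assumption}

\begin{definition}
A perfect matching $F$ on $M\models T$ is \emph{generic} if the following holds for every formula $\varphi(y_1,\dots,y_n,b)$ of $T$ with parameters $b$. If $\varphi$ is satisfied in an elementary extension by a matching with no end in $\acl(b)$, then it is satisfied by edges of $F$.
\end{definition}

By Assumption \ref{ass} the hypothesis is a definable condition on $b$ (see \cite[\S2]{CP}), so genericity is first order. Every matching becomes part of a perfect one in an elementary extension, so a chain construction gives generic matchings. For functions, relations and Skolem functions we recover the expansions of \cite{Win}. The superposition is given by one task of type (b) in the disjoint union. A formula involves only finitely many tasks, and forgetting tasks preserves genericity. We therefore assume that there are finitely many.

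From now on $(M,F)$ is a generic monster model. We take it special of large cofinality \cite[\S10.4]{Hod}, a property which survives taking reducts and naming small sets. The symbols $\tp$ and $\acl$, and the words ``$T$-definable'' and ``$T$-conjugate'', refer to $M$ alone. The symbols $\acl^*$ and $\dcl^*$, and the word ``definable'', refer to $(M,F)$. Sets of parameters are small, and juxtaposition denotes their union.

A set $A\subseteq M$ is \emph{closed} if $A=\acl(A)$ and each slot of $A$ is an end of an edge in $F\cap A$. In that case every edge of $F$ either lies in $A$ or has no end in $A$. A \emph{chain} over $U$ is a finite subset of $F\setminus U$ which can be ordered so that each edge has an end algebraic over $U$ and the earlier edges. The least closed set containing $U$ is
\[\cl(U)=\bigcup\{\acl(Ur): r\text{ is a chain over }U\}.\]
The next two lemmas are the usual description of types, as in \cite{CP,KTW}.

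\begin{lemma}\label{types}
Let $A$ be closed.
\begin{enumerate}
\item Let $u$ be a small tuple and $p\subseteq u$ a matching with no end in $A$. Some $T$-conjugate of $u$ over $A$ has its copy of $p$ contained in $F$.
\item A $T$-elementary bijection between closed subsets of two generic monster models which preserves the matchings is elementary.
\item $\acl^*(A)\cap M=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from genericity and saturation.

(2) Such maps have the back-and-forth property. Given $f\colon A\to A'$ and a closed $B\supseteq A$, extend $f$ to a $T$-elementary map on $B$. Apply (1) over $A'$ to the image of $(F\cap B)\setminus A$. The resulting copy of $B$ is closed and carries the right matching.

(3) Let $B\supseteq A$ be closed. By Neumann's lemma $B$ has infinitely many $T$-conjugates over $A$ which pairwise meet in $A$. The union of the copies of $F\cap B$ is a matching. By (1) and (2) we may assume that these sets are conjugate to $B$ in $(M,F)$.
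\end{proof}

\begin{lemma}\label{cert}
Let $\theta(x)$ be a formula of $(M,F)$ over a closed set $A$. There are finitely many $T$-formulas $\psi_i(x,y)$ over $A$ such that $\theta(a)$ holds if and only if $\psi_i(a,p)$ holds for some $i$ and some tuple $p$ from $F$. Moreover we can require that in this case $p\setminus A$ is a chain over $Aa$.
\end{lemma}

\begin{proof}
Suppose $\theta(a)$ holds, and let $\bar e$ enumerate the edges of $F\cap\cl(Aa)$. By Lemma \ref{types}(2), the type $\tp(a\bar e/A)$ together with ``$\bar e\subseteq F$'' implies $\theta$. By compactness one formula $\psi(x,y)$ suffices. We may enlarge it so that it says that each edge in $y$ has an end algebraic over $Ax$ and the earlier ones. By compactness again, finitely many of the formulas $(\exists y\subseteq F)\,\psi(x,y)$ cover $\theta$.
\end{proof}

We call such a $p$ a \emph{certificate} for $\theta(a)$. Its size is bounded independently of $a$.

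\begin{definition}
A \emph{move} is a perfect matching $m$ which differs from $F$ in finitely many edges. Its \emph{support} $|m|$ is the set of ends of the edges in $m\mathbin{\triangle}F$. The move is \emph{off} $A$ if $|m|\cap A=\emptyset$, and \emph{elementary} if $|m|$ has at most four elements. If $A$ is a union of closed sets, a matching is \emph{compatible} with $A$ if each of its edges is in $F\cap A$ or has no end in $A$.
\end{definition}

\begin{lemma}\label{moves}
\leavevmode
\begin{enumerate}
\item If $m$ is a move off a closed set $A$, then $(M,m)$ is a generic monster model, isomorphic to $(M,F)$ over $A$.
\item A finite matching $p$ compatible with $A$ is contained in a move off $A$ whose support has at most $4\,\#p$ elements.
\item A move $m$ is reached from $F$ by finitely many elementary moves supported in $|m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two structures are interdefinable with finitely many parameters. By Neumann's lemma, in the definition of genericity we can ask that the ends avoid $|m|$, so $m$ is generic. The set $A$ is closed in both structures, so they are elementarily equivalent over $A$ by Lemma \ref{types}(2). Being special, they are isomorphic over $A$.

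(2) Remove from $F$ the edges which share an end with an edge of $p\setminus F$, add $p$, and match the remaining slots among themselves.

(3) A finite permutation is a product of transpositions.
\end{proof}

In particular Lemma \ref{cert} holds with the same formulas in every move off $A$. So a certificate for $\theta(a)$ forces $\theta(a)$ in every such move which contains it.

\begin{lemma}\label{reduct}
Let $A$ be closed, let $\Sigma$ be $T$-type-definable over $A$, and let $\theta$ be a formula over $A$. If $\theta$ defines the same subset of $\Sigma$ in all moves off $A$, then this subset is relatively $T$-definable over $A$.
\end{lemma}

\begin{proof}
Let $a\in\Sigma$. By Lemma \ref{moves}(2), $\theta(a)$ holds if and only if $\psi_i(a,p)$ holds for some $i$ and some matching $p$ compatible with $A$. This condition is $T$-type-definable over $A$. The same applies to $\neg\theta$, and we conclude by compactness.
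\end{proof}

\section{Imaginaries}\label{imaginaries}

We begin with a combinatorial lemma, in the spirit of the theorems of Schlichting and Bergman--Lenstra on uniformly commensurable families (see \cite{BL,Wag}). Let a group $\Gamma$ act on sets $\Omega$, $\cM$ and $V$, with no finite orbit in $\Omega$. Suppose that a finite support $|m|\subseteq\Omega$ is assigned equivariantly to each $m\in\cM$. Two partial functions from $\cM$ to $V$ \emph{agree off} $S\subseteq\Omega$ if they are defined and equal at every $m$ with $|m|\cap S=\emptyset$.

\begin{lemma}\label{fixed}
Let $\cF$ be a non-empty $\Gamma$-invariant family of partial functions, any two of which agree off a set of size at most $N$. Then there is an equivariant function $f^*\colon\cM\to V$ which agrees with each member of $\cF$ off a finite set.
\end{lemma}

\begin{proof}
Call a partial function $g$ \emph{$n$-central} if there is a finite $K$ such that every $f\in\cF$ agrees with $g$ off $K\cup S$, for some $S$ of size at most $n$. The members of $\cF$ are $N$-central. Fix $g$ and $K$ with $n$ minimal. Enlarging $K$, we may assume that $g$ is defined off $K$.

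\begin{claim}
There is a finite $L\supseteq K$ such that $\gamma g$ and $g$ agree off $L\cup\gamma K$ for every $\gamma\in\Gamma$.
\end{claim}

Otherwise we can choose inductively $\gamma_i\in\Gamma$ and $m_i\in\cM$, for $i<\omega$, such that the sets $|m_i|$ are pairwise disjoint, $|m_i|$ avoids $K\cup\gamma_iK$, and $(\gamma_ig)(m_i)\ne g(m_i)$. Fix a non-principal ultrafilter on $\omega$. For sets $S_i$ of bounded size, let $\lim S_i$ be the finite set of points lying in almost all $S_i$. Let $g_\infty(m)$ be the value taken by almost all $(\gamma_ig)(m)$, when there is one.

Given $f\in\cF$, choose $S_i$ of size at most $n$ such that $\gamma_ig$ agrees with $f$ off $\gamma_iK\cup S_i$. Then $g_\infty$ agrees with $f$ off $\lim\gamma_iK\cup\lim S_i$. As the supports are disjoint, for all but finitely many $i$ we have $f(m_i)=g(m_i)\neq(\gamma_ig)(m_i)$, and $|m_i|$ avoids $\lim S_i$. For these $i$ the set $S_i$ meets $|m_i|$, so it has a point outside $\lim S_i$. Hence $\lim S_i$ has fewer than $n$ elements. This contradicts the minimality of $n$ and proves the claim.

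By the claim, $\gamma g$ and $\gamma'g$ agree off $\gamma L\cup\gamma'L$. So we may define $f^*(m)=(\gamma g)(m)$ for any $\gamma$ such that $\gamma L$ avoids $|m|$. Such a $\gamma$ exists by Neumann's lemma. The function $f^*$ is equivariant and agrees with $g$ off $L$.
\end{proof}

For a move $m$ and a definable object $E$, we write $E^m$ for the object defined by the same formulas in $(M,m)$.

\begin{lemma}\label{classes}
Let $E$ be a $\emptyset$-definable equivalence relation. If $aEa'$ and $m$ is a move off $\cl(a)\cup\cl(a')$, then $aE^ma'$.
\end{lemma}

\begin{proof}
Let $\alpha=a/E$, let $C=\acl^*(\alpha)\cap M$, and let $\Gamma$ be the group of automorphisms of $(M,F)$ over $C\alpha$. Let $\Omega$ be the set of slots outside $C$, and $\cM$ the set of moves off $C$. For $b$ in the class $\alpha$, let $f_b(m)$ be the $E^m$-class of $b$. Two such functions $f_b,f_{b'}$ agree off the ends of a certificate for $bEb'$, so Lemma \ref{fixed} gives an equivariant $f^*$.

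Suppose that $m$ is off $\cl(b)$, a set which contains $C$. By Lemma \ref{types}(3) and Neumann's lemma, the stabilizer of $b$ in $\Gamma$ can move $|m|$ off any finite set. It preserves $f_b$ and $f^*$, so $f_b(m)=f^*(m)$. Now apply this to $b=a$ and $b=a'$.
\end{proof}

For generic expansions of a pure set, the next statement was proved in \cite{KR} and independently by Je\v r\'abek.

\begin{proposition}\label{EI}
Every imaginary of $(M,F)$ is interdefinable with an element of $M$.
\end{proposition}

\begin{proof}
Let $\alpha=a/E$ and $C=\acl^*(\alpha)\cap M$. Since finite sets are coded in $M$, it suffices to show that $\alpha\in\dcl^*(C)$.

Let $\bar a$ enumerate $\cl(a)$, and let $q=\tp(\bar a/C)$. Each realization $\bar b$ of $q$ carries a copy $b$ of $a$ and a copy of the matching $F\cap\bar a$. Call $\bar b$ \emph{true} if this matching is contained in $F$. The true realizations are the conjugates of $\bar a$ over $C$ in $(M,F)$. Call two realizations \emph{disjoint} if they meet only in $C$. By Lemma \ref{types}(1), finitely many pairwise disjoint realizations can be made true by a single automorphism of $M$ over $C$.

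For disjoint $\bar b,\bar c$, write $\bar b\sim\bar c$ if $bEc$ holds once they have been made true. This is well defined. Otherwise we would have a true pair with $bEc$ and, copying from another true pair of the same $T$-type, a certificate for $\neg\,bEc$ compatible with $\bar b\cup\bar c$. By Lemma \ref{moves}(2) this contradicts Lemma \ref{classes}.

The relation $\sim$ is symmetric, and it is transitive on pairwise disjoint triples. Both $\sim$ and its complement among disjoint pairs are $T$-type-definable over $C$, since they are images of closed sets of types of $(M,F)$. By Neumann's lemma over $C\alpha$, the tuple $\bar a$ is $\sim$-related to true realizations which meet any given small set only inside $C$. By homogeneity every realization has such partners, and they can be chosen true if it is true.

Write $\bar b\approx\bar c$ if $\bar b\sim\bar d\sim\bar c$ for some $\bar d$. In this case \emph{every} $\bar d'\sim\bar b$ disjoint from $\bar c$ satisfies $\bar d'\sim\bar c$. Indeed, take $\bar e\sim\bar b$ disjoint from all the others. Transitivity gives in turn $\bar e\sim\bar d$, $\bar e\sim\bar c$, $\bar e\sim\bar d'$ and $\bar d'\sim\bar c$. It follows that $\approx$ is an equivalence relation on the realizations of $q$, that it agrees with $E$ on the true ones, and that both $\approx$ and its complement are $T$-type-definable.

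By compactness the $\approx$-class of $\bar a$ has a code $n\in M$. The automorphisms of $(M,F)$ over $C\alpha$ fix $n$, so $n\in C$. As $q$ is complete over $C$, there is only one $\approx$-class. Hence all conjugates of $a$ over $C$ in $(M,F)$ are $E$-equivalent.
\end{proof}

By compactness we may therefore assume that every interpretable group is a definable subset of a sort of $M$.

\section{Rigid groups}\label{rigid}

Let $G$ be a group definable over a closed set $A$. If $W$ is a finite set of slots outside $A$, we say that $g\in G$ is \emph{$W$-free} if $\cl(Ag)\cap W=\emptyset$. By Lemma \ref{moves}(1), an $|m|$-free element of $G$ belongs to $G^m$. We write $\cdot^m$ for the law of $G^m$.

\begin{definition}
The group $G$ is \emph{rigid} over $A$ if:
\begin{itemize}
\item[(R1)] for every finite set $W$ of slots outside $A$, each element of $G$ is a product of two $W$-free elements;
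\item[(R2)] for every move $m$ off $A$, there is a homomorphism $\phi_m\colon G\to G^m$ which fixes the $|m|$-free elements.
\end{itemize}
\end{definition}

\begin{theorem}\label{descent}
Let $G$ be rigid over $A$.
\begin{enumerate}
\item $G$ is definably isomorphic to a $T$-definable group.
\item If $G$ is a subgroup of a group which is $T$-definable over $A$, then $G$ is $T$-definable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cC$ be the set of moves off $A$. By Lemma \ref{moves}(1) all its members are isomorphic over $A$, so (R1) and (R2) hold in each of them.

(2) The group $G$ is generated by $|m|$-free elements, so $G\subseteq G^m$. By symmetry $G=G^m$ for all $m\in\cC$, and Lemma \ref{reduct} applies.

(1) For $m,m'\in\cC$ we have a homomorphism $\phi_{m,m'}\colon G^m\to G^{m'}$ as in (R2). It is unique by (R1). We have $\phi_{m',m''}\circ\phi_{m,m'}=\phi_{m,m''}$, because both sides fix the elements which are free of all the supports involved. In particular these maps are isomorphisms.

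A move with support of bounded size is described by a finite tuple. For such moves the graph of $\phi_m$ is type-definable over $A$, uniformly in $m$. Indeed, $\phi_m(g)=g'$ says that $g=hk$ and $g'=h\cdot^mk$ for some $|m|$-free $h,k$. Likewise the condition $\phi_m(g)\neq g$ is type-definable.

\begin{claim}
There is a $T$-formula $\nu(g,p)$ over $A$, where $p$ ranges over sets of edges of bounded size, such that:
\begin{itemize}
\item[(i)] for $m\in\cC$, we have $g\in G^m$ if and only if $\nu(g,p)$ holds for some $p\subseteq m$;
\item[(ii)] if $\nu(g,p)$ holds and $p\subseteq m\cap m'$, with $m,m'\in\cC$, then $\phi_{m,m'}(g)=g$.
\end{itemize}
\end{claim}

Let $g\in G$, and let $\bar e$ enumerate $F\cap\cl(Ag)$. Suppose that $(x,\bar y)$ realizes $\tp(g\bar e/A)$ and $\bar y\subseteq F$. Then $x\in G$, and by (R2) we have $\phi_m(x)=x$ for each elementary move $m$ off $A$ which avoids the ends of $\bar y$. By compactness the same conclusion follows from one formula of $\tp(g\bar e/A)$ and a finite part of $\bar y$. Finitely many such formulas cover $G$. Let $\nu$ be their disjunction. It has the same properties in each member of $\cC$, which gives (i). For (ii), pass from $m$ to $m'$ by elementary moves avoiding $A$ and the ends of $p$, as in Lemma \ref{moves}(3). This proves the claim.

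A \emph{name} is a pair $(g,p)$ satisfying $\nu$, where $p$ is a matching compatible with $A$. The set $\cN$ of names is $T$-type-definable over $A$. Define the \emph{value} of a name by
\[\val(g,p)=\phi_{m,F}(g)\in G,\qquad\text{for any } m\in\cC \text{ with } p\subseteq m.\]
Such an $m$ exists, with support of bounded size, by Lemma \ref{moves}(2). The choice of $m$ does not matter by (ii), and $\val$ is onto by (i).

The relation ``having the same value'' and its complement in $\cN^2$ are type-definable over $A$. So this relation is relatively defined by a formula $\theta$ over $A$. For $m\in\cC$, the formula $\theta$ defines in $(M,m)$ the relation obtained by using $m$ in place of $F$. But this is the same relation, since $\val$ has merely been composed with the bijection $\phi_{F,m}$. By Lemma \ref{reduct} and compactness, it is the restriction to $\cN$ of an equivalence relation which is $T$-definable over $A$.

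For $g\in G$, let $c(g)\in M$ be the class of the names with value $g$. The map $c$ is injective. It is definable over $A$, because $c(g)$ is the class of $(g,p)$ for any $p\subseteq F$ with $\nu(g,p)$. By construction $c^m\circ\phi_{F,m}=c$ for all $m\in\cC$. So the set $c(G)$ and the group law transported to it are the same in all moves off $A$. By Lemma \ref{reduct} they are $T$-definable.
\end{proof}

\section{Amenable groups}\label{amenable}

We call a definable group $G$ \emph{amenable} if its group of points in the monster model is amenable as a discrete group. So it carries a \emph{mean}, that is, a left invariant finitely additive probability measure on all subsets. Solvable-by-finite groups are amenable.

\begin{theorem}\label{amenthm}
An amenable group $G$ is rigid over every closed set $A$ over which it is defined. Hence it is definably isomorphic to a $T$-definable group.
\end{theorem}

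\begin{proof}
Let $\Gamma$ be the group of automorphisms of $(M,F)$ over $A$. It acts on the means of $G$, and it has no finite orbit on the set $\Omega$ of slots outside $A$.

We first prove (R1). Fix $g\in G$ and $W$. Since $g=(gk)k^{-1}$, it suffices to find $k$ such that $k$ and $gk$ are $W$-free. By compactness we need only consider one formula $\chi(z,k)$ over $A$ with boundedly many solutions $z$ for each $k$, and find $k$ such that $\chi(z,k)$ and $\chi(z,gk)$ fail for all $z\in W$. For a mean $\mu$, only finitely many $z$ satisfy $\mu\{k:\chi(z,k)\}\geq1/(2\,\#W)$. By Neumann's lemma we can choose $\mu$ so that none of them is in $W$. The bad $k$ then form a set of measure less than $1$.

For (R2), fix $r\geq1$ and let $\cM$ be the set of moves off $A$ whose support has at most $r$ elements. For a mean $\mu$ and $m\in\cM$, let $f_\mu(m)$ be the homomorphism $G\to G^m$ which fixes a set of measure greater than $3/4$, if there is one. It is unique, because a proper subgroup has measure at most $1/2$.

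Say that $m$ \emph{preserves} $(x,k)\in G^2$ if $x,k,xk\in G^m$ and $x\cdot^mk=xk$. By Lemma \ref{cert} there are $N$ and sets $S(x,k)\subseteq\Omega$ of size at most $N$ such that every move off $A\cup S(x,k)$ preserves $(x,k)$.

\begin{claim}
For any two means $\mu,\mu'$, the functions $f_\mu$ and $f_{\mu'}$ agree off a set of size at most $50Nr$. Off this set, $f_\mu(m)$ fixes every element of
\[Q=\bigl\{x\in G:\ \mu\{k: m\text{ does not preserve }(x,k)\}<1/6\bigr\}.\]
\end{claim}

The argument is the self-correction of \cite{BLR}. For $\nu\in\{\mu,\mu'\}$ and $z\in\Omega$, let
\[w_\nu(z)=\int\mu\{k:z\in S(x,k)\}\,d\nu(x).\]
Every finite sum $\sum_zw_\nu(z)$ is at most $N$, so at most $25Nr$ slots have $w_\nu(z)>1/(25r)$. Let $m$ avoid these slots for both values of $\nu$. By Markov's inequality $\nu(G\setminus Q)\leq6/25<1/4$.

Say that $g'\in G^m$ \emph{represents $g\in G$ with error $t$} if $g'\cdot^mk=gk$ holds, with $k$ and $gk$ in $G^m$, for a set of $k$ of $\mu$-measure greater than $1-t$. By left invariance, errors add under products and are unchanged by inverses. Two representatives of $g$ are equal if their errors add up to at most $1$. Each $x\in Q$ represents itself with error $1/6$. Each $g\in G$ can be written as $(gy)y^{-1}$ with $y,gy\in Q$, so it has a unique representative $\phi(g)$ with error $1/3$. As $\phi(g)\cdot^m\phi(h)$ represents $gh$ with error $2/3$, it equals $\phi(gh)$. So $\phi$ is a homomorphism fixing $Q$, and $f_\mu(m)=f_{\mu'}(m)=\phi$. This proves the claim.

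Lemma \ref{fixed} now gives an equivariant $f^*$ which agrees with a given $f_\mu$ off a finite set. By equivariance and Neumann's lemma, each $f^*(m)$ is a homomorphism $G\to G^m$. Fix $g\in G$. Only finitely many slots $z$ satisfy $\mu\{k:z\in S(g,k)\}\geq1/(6r)$, and $g\in Q$ when $m$ avoids them. So $f^*(m)$ fixes $g$ for all $m$ off some finite set. If $g$ is $|m|$-free, the stabilizer of $g$ in $\Gamma$ can move $m$ off that set. By equivariance $f^*(m)$ fixes $g$. Since $r$ was arbitrary, this proves (R2).
\end{proof}

\section{Dimension}\label{dimension}

\begin{assumption}\label{dimass}
In this section and the next, we are given a number $\dim(a/B)\in\mathbb N$ for each finite tuple $a$ and each small set $B$ in $M$. It is invariant under the automorphisms of $M$, it is bounded on each sort, and it satisfies:
\begin{itemize}
\item[(D1)] $\dim(ab/B)=\dim(a/Bb)+\dim(b/B)$;
\item[(D2)] $\dim(a/B)$ is the minimum of $\dim(a/B_0)$ over finite $B_0\subseteq B$;
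\item[(D3)] for $B\subseteq C$, some $T$-conjugate $a'$ of $a$ over $B$ has $\dim(a'/C)=\dim(a/B)$;
\item[(D4)] $\dim(a/B)=0$ if $a\in\acl(B)$, and the converse holds when $a$ is a slot.
\end{itemize}
Moreover $\dim X=\dim Y$ for each task of type (b), where the dimension of a $T$-definable set is the largest dimension of an element over its parameters.
\end{assumption}

In a supersimple theory of finite rank, the SU-rank satisfies (D1)--(D4). In a geometric theory we use the $\acl$-dimension, extended to imaginaries as in \cite{Gag}: if $\alpha$ is definable from a real tuple $a$, then $\dim(\alpha/B)=\dim(a/B)-\dim(a/B\alpha)$. Here (D4) holds provided the slots are real tuples. In Example \ref{maslov} it is only the converse in (D4) that fails.

We say that $u$ is \emph{independent} from $C$ over $B$ if $\dim(u/BC)=\dim(u/B)$. By (D1) and (D4), a slot algebraic over both $Bu$ and $BC$ is then algebraic over $B$.

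The \emph{cost} $c(e)$ of an edge is the dimension of the set of all edges at one of its ends. By our assumption it does not matter which end. In analogy with Hrushovski's predimension \cite{Hru}, for a finite set $u\subseteq M$ we put
\[\delta(u/B)=\dim(u/B)-\sum_{e\in(F\cap u)\setminus B}c(e).\]
Then $\delta(uv/B)=\delta(u/B)+\delta(v/Bu)$, and $\delta(r/U)\leq0$ for every chain $r$ over $U$.

\begin{definition}
For $B$ closed, let $d(u/B)\in\mathbb Z\cup\{-\infty\}$ be the infimum of $\delta(ur/B)$ over all chains $r$ over $Bu$. We say that $u$ is \emph{exact} over $B$ if $d(u/B)=\delta(u/B)$, that is, if $\delta(r/Bu)=0$ for all such chains.
\end{definition}

\begin{lemma}\label{dinv}
Let $B$ be closed. If $u\subseteq v\subseteq\cl(Bu)$ and $v$ is finite, then $d(u/B)\leq\delta(v/B)$. If $\cl(Bu)=\cl(Bv)$, then $d(u/B)=d(v/B)$.
\end{lemma}

\begin{proof}
For the first part, choose a chain $r$ over $Bu$ which contains $(F\cap v)\setminus Bu$ and satisfies $v\subseteq\acl(Bur)$. Then $\delta(ur/B)=\delta(vr/B)\leq\delta(v/B)$.

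For the second, let $r$ be a chain over $Bv$, and choose a chain $s$ over $Bvr$ with $u\subseteq\acl(Bvrs)$. By the first part, $d(u/B)\leq\delta(uvrs/B)\leq\delta(vr/B)$. So $d(u/B)\leq d(v/B)$, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{free}
Let $B$ be closed, and let $u$ be a finite set whose edges form a matching with no end in $B$. Then $u$ has a $T$-conjugate over $B$ which is exact over $B$ and whose edges lie in $F$.
\end{lemma}

\begin{proof}
Start from $Bu$, with the matching formed by $F\cap B$ and the edges of $u$. As long as some unmatched slot is algebraic over the set built so far, add an edge $e$ at that slot of dimension $c(e)$ over this set, using (D3). In a task of type (b) the other end of $e$ is not algebraic over the set, so we still have a matching. With the usual bookkeeping we reach a small algebraically closed set in which all slots are matched. By Lemma \ref{types}(1) we may assume that the matching is contained in $F$.

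A chain $r$ over $Bu$ now consists of added edges. Computing its dimension in the order in which they were added, we get $\dim(r/Bu)\geq\sum_{e\in r}c(e)$. So $\delta(r/Bu)=0$.
\end{proof}

\begin{lemma}\label{exact}
Let $w$ be exact over a closed set $E$.
\begin{enumerate}
\item Let $u\subseteq w$ and $K=\cl(Eu)$. Suppose that no edge of $(F\cap w)\setminus Eu$ has an end algebraic over $Eu$. Then $u$ is exact over $E$, and $w$ is independent from $K$ over $Eu$. Moreover $w$ is exact over $K$, and $\delta(w/K)=\delta(w/Eu)$.
\item If $P$ is a non-empty finite subset of $(F\cap\cl(Ew))\setminus Ew$, then $\delta(P/E)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on the length that a chain $r$ over $Eu$ is disjoint from $w$, that $\delta(r/Eu)=0$, and that $w$ is independent from $r$ over $Eu$. The last edge of $r$ has an end algebraic over $Eu$ and the earlier edges. If this edge were in $w$, by induction that end would be algebraic over $Eu$, against the hypothesis. So $r$ is a chain over $Ew$, and exactness gives
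\[\delta(r/Eu)+\delta(w/Eur)=\delta(wr/Eu)=\delta(w/Eu).\]
On the left, the first term is at most $0$ and the second is at most $\delta(w/Eu)$. So both bounds are attained, which completes the induction.

This proves everything except the exactness of $w$ over $K$. Let $s$ be a chain over $Kw$. By (D2) there is a chain $r$ over $Eu$ such that $s$ is a chain over $Ewr$ and $\dim(s/Kw)=\dim(s/Ewr)$. Then $\delta(s/Kw)=\delta(rs/Ew)-\delta(r/Ew)=0$.

(2) Let $r$ be a shortest chain over $Ew$ such that some end $z$ of an edge of $P$ is algebraic over $Ewr$. By minimality $r$ is disjoint from $P$. Since $z\notin E$, we have $\dim(P/E)>\dim(P/Ewr)$. Therefore
\[\delta(P/E)>\delta(P/Ewr)=\delta(Pr/Ew)-\delta(r/Ew).\]
The last term is zero by exactness, and $\delta(Pr/Ew)\geq0$ by Lemma \ref{dinv}.
\end{proof}

\section{Main theorem}\label{mainsec}

Let $G$ be a group definable over a closed set $A$. Let $D$ be the largest value of $d(g/B)$, for $g\in G$ and $B\supseteq A$ closed. It exists because $\dim$ is bounded on the sort of $G$ and $d(1/A)=0$. Enlarging $A$, we may assume that it is attained over $A$.

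We call $g\in G$ \emph{generic} over a closed set $B\supseteq A$ if $d(g/B)=D$. By Lemma \ref{dinv}, genericity over $B$ is preserved under multiplication by elements of $G\cap B$. Below, ``certificate'' means a certificate for membership in $G$.

\begin{lemma}\label{max}
Let $B\supseteq A$ be closed.
\begin{enumerate}
\item Let $g\in G$, and let $P$ be a chain over $Bg$ such that $P\cup B$ contains a certificate for $g$. Then $\delta(gP/B)\leq D$.
\item There is an element of $G$ generic over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{free} gives a $T$-conjugate $g'P'$ over $B$ which is exact, with $P'\subseteq F$. The certificate shows that $g'\in G$. By Lemma \ref{dinv}, $d(g'/B)=d(g'P'/B)=\delta(gP/B)$.

(2) Let $g$ be generic over $A$, and let $P$ be a chain over $Ag$ as in (1). Then $\delta(gP/A)\geq D$. Take a $T$-conjugate of $gP$ over $A$ which is independent from $B$. Its edges have no end in $B$. Lemma \ref{free} over $B$ now gives $g'\in G$ with $d(g'/B)=\delta(gP/A)\geq D$.
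\end{proof}

The next proposition is the heart of the proof. Its analogue for an arbitrary definable set is false, since a definable condition may force $\cl(Bk)$ to contain a slot at which $F$ behaves in an unlikely way. In a group this is excluded by taking a long product, whose certificate is too short to remember all the factors.

\begin{proposition}\label{key}
Let $A\subseteq B\subseteq C$ be closed, and let $k\in G$ be generic over $C$. Then $\cl(Bk)$ contains no slot of $C\setminus B$.
\end{proposition}

\begin{proof}
Suppose that $z$ is such a slot. Choose a chain $r$ over $Bk$ such that $r\cup B$ contains a certificate for $k$ and $z\in\acl(Bkr)$. Let $q=r\setminus C$. Let $b$ be a finite subset of $C$ which contains $z$ and $r\cap C$, and satisfies $\dim(kq/Bb)=\dim(kq/C)$. We may assume that the only edges in $b$ are those of $r\cap C$, replacing any other edge by an interdefinable element of another sort. Note that no end of an edge of $q$ lies in $C$, and that
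\[\delta(kq/Bb)=\delta(kq/C)\geq D.\]

Let $n$ exceed the size of all certificates. Take $T$-conjugates $w_i=b_ik_iq_i$ of $bkq$ over $B$, for $1\leq i\leq n$, independent over $B$. Let $z_i\in b_i$ be the copy of $z$. By independence the edges of $w=\bigcup_iw_i$ form a matching with no end in $B$. By Lemma \ref{free} we may assume that they lie in $F$ and that $w$ is exact over $B$. Then $k_i\in G$ and $z_i\in\cl(Bk_i)$.

Let $g=k_1\cdots k_n$, and let $p$ be a certificate for $g$. No edge lies in two of the $b_i$, so $p\cap b_j=\emptyset$ for some $j$. Put
\[E=\cl\Bigl(B\cup\bigcup_{i\ne j}w_i\Bigr),\qquad E'=\cl(Eb_j).\]

Apply Lemma \ref{exact}(1) over $B$ to $\bigcup_{i\neq j}w_i\subseteq w$. We find that $w_j$ is exact over $E$ and independent from $E$ over $B$. In particular $z_j\notin E$, no edge of $w_j$ lies in $E$, and no edge of $q_j$ has an end algebraic over $Eb_j$. So we can apply the same lemma over $E$ to $b_j\subseteq w_j$. It shows that $b_j$ is exact over $E$, and that
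\[d(k_j/E')=d(w_j/E')=\delta(w_j/Eb_j)=\delta(kq/Bb)\geq D.\]
Now $g$ and $k_j$ are interdefinable over $E$. Hence $d(g/E')\geq D$, and $\cl(Eg)$ contains the slot $z_j\in E'\setminus E$.

The set $p\setminus E$ is a chain over $Eg$. Extend it by as few edges as possible, perhaps none, to a chain $P$ over $Eg$ such that some slot $z'\in E'\setminus E$ is algebraic over $EgP$. By minimality the added edges lie outside $E'$. So $P\cap E'$ is contained in $p$, and it is disjoint from $Eb_j$.

Let $v=P\cap E'$ if this set is non-empty, and $v=\{z'\}$ otherwise. Then $\delta(v/E)>0$, by Lemma \ref{exact}(2) in the first case and by (D4) in the second. Since $v\subseteq\acl(EgP)$ and all the edges of $v$ are in $P$, we get
\[\delta(gP/E)=\delta(v/E)+\delta(gP/Ev)>\delta(gP/Ev)\geq\delta(gP/E')\geq d(g/E')\geq D.\]
This contradicts Lemma \ref{max}(1).
\end{proof}

\begin{theorem}\label{main}
Under Assumptions \ref{ass} and \ref{dimass}, every group interpretable in $(M,F)$ is rigid over some closed set, which can be taken to contain any given parameters. Hence it is definably isomorphic to a group interpretable in $M$.
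\end{theorem}

\begin{proof}
By Proposition \ref{EI} we may take $G$ and $A$ as above. Let $W$ be a finite set of slots outside $A$.

Given $g\in G$, let $C\supseteq AWg$ be closed, and let $k$ be generic over $C$. Then $gk$ is generic over $C$ as well. By Proposition \ref{key} with $B=A$, both are $W$-free, and so is $k^{-1}$. As $g=(gk)k^{-1}$, this gives (R1).

Now let $m$ be a move with support $W$. The $W$-free elements generate $G$ and are closed under inverses. So for (R2) it suffices to show that each relation $g_1\cdots g_n=1$ among $W$-free elements also holds in $G^m$. Let $C$ be a closed set containing $A$, $W$ and the $g_i$, and let $k$ be generic over $C$. Put $k_{n+1}=k$ and $k_i=g_ik_{i+1}$, so that $k_1=k$. Each $k_i$ is generic over $C$. By Proposition \ref{key} with $B=\cl(Ag_i)$, the set $\cl(Ag_ik_{i+1})$ avoids $W$. By Lemma \ref{moves}(1) it follows that $g_i\cdot^mk_{i+1}=k_i$. Therefore $g_1\cdot^m\cdots\cdot^mg_n\cdot^mk=k$, and the relation holds in $G^m$.

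The last assertion follows from Theorem \ref{descent}.
\end{proof}

The existence of a definable isomorphism with a $T$-definable group passes to elementary substructures. So the conclusion holds in every generic model, not only in the monster model.

\section{Corollaries}\label{corollaries}

\begin{corollary}\label{subgroups}
Let $L$ be a definable subgroup of a $T$-definable group. If $L$ is amenable, or if Assumption \ref{dimass} holds, then $L$ is $T$-definable. The same is true of a definable homomorphism between $T$-definable groups, provided its domain is amenable or Assumption \ref{dimass} holds.
\end{corollary}

\begin{proof}
Combine Theorems \ref{amenthm} and \ref{main} with Theorem \ref{descent}(2). For a homomorphism, consider its graph.
\end{proof}

We now return to two structures $Z$ and $R$. We use from \cite[\S\S2--3]{BM} the definable finite-to-one map $a\mapsto(a^Z,a^R)$ from $(Z,R)^{eq}$ to $Z^{eq}\times R^{eq}$. A definable set is $R$-internal exactly when its image under $a\mapsto a^Z$ is finite, and symmetrically. Parameters from one sort do not enlarge algebraic closures in the other, and a set internal to both sorts is finite.

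\begin{corollary}\label{superposition}
Let $Z$ and $R$ be finite-dimensional. Every group interpretable in their generic superposition is definably isomorphic to a group interpretable in $(Z,R)$. For amenable groups this holds whenever $Z$ and $R$ eliminate $\exists^\infty$.
\end{corollary}

\begin{proof}
The second assertion is Theorem \ref{amenthm}. For the first, let $n_Z$ and $n_R$ be the dimensions of the two home sorts. As in \cite[\S4]{BM}, each side induces a dimension on $(Z,R)^{eq}$. Combine them by
\[\dim(a/B)=n_R\dim\bigl(a^Z/\acl(B)\cap Z^{eq}\bigr)+n_Z\dim\bigl(a^R/\acl(B)\cap R^{eq}\bigr).\]
Properties (D1)--(D4) are inherited from the two sides, and both home sorts have dimension $n_Zn_R$. So Theorem \ref{main} applies.
\end{proof}

In particular \cite[Theorem 7.1]{BM} remains true without orthogonality.

\begin{corollary}
Let $Z$ be superstable of finite and definable Lascar rank, and let $R$ be geometric. Every group $G$ interpretable in their generic superposition has a definable normal subgroup $N$ such that, up to definable isomorphism, $N$ is interpretable in $Z$ and $G/N$ is interpretable in $R$. If $G$ is amenable, it is enough that $R$ eliminates $\exists^\infty$. \qed
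\end{corollary}

The last two corollaries need no dimension.

\begin{corollary}\label{rings}
Under Assumption \ref{ass}, every ring interpretable in $(M,F)$, not necessarily associative or unital, is definably isomorphic to a ring interpretable in $M$.
\end{corollary}

\begin{proof}
We use Mal'cev's interpretation. Given a ring $K$, let $G=K^3$ with
\[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').\]
This group is nilpotent, so by Theorem \ref{amenthm} we may identify it with a $T$-definable group. By Corollary \ref{subgroups}, the three coordinate subgroups and the natural isomorphisms between them are $T$-definable. The commutator of $(x,0,0)$ and $(0,y,0)$ is $(0,0,xy)$. So the ring structure transported to the third coordinate subgroup is $T$-definable.
\end{proof}

\begin{corollary}\label{fields}
Let $Z$ and $R$ eliminate $\exists^\infty$. Every field interpretable in their generic superposition is definably isomorphic to a field interpretable in $Z$ or in $R$.
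\end{corollary}

\begin{proof}
By Corollary \ref{rings} we may assume that the field $K$ is interpretable in $(Z,R)$. It suffices to show that it is internal to one of the sorts. Suppose it is not.

The fibres of $x\mapsto x^R$ are $Z$-internal. If they were all finite, every $x^Z$ would be algebraic over the parameters defining $K$, and $K$ would be $R$-internal. So $K$ has an infinite $Z$-internal subset $X$, and likewise an infinite $R$-internal subset $Y$.

Given $s\in K$ and $a\in X$, the set $\{(t+ab)^Z: t^Z=s^Z,\ b\in Y\}$ is internal to both sorts, hence finite. By compactness there is a uniform bound $C$ on its size. We may take $C$ to serve also for the symmetric statement, and to bound the fibres of $x\mapsto(x^Z,x^R)$.

Choose distinct $b_1,\dots,b_n\in Y$. As $X$ is infinite, there are $a_1,\dots,a_n\in X$ such that the $n!$ sums $s_\sigma=\sum_ia_ib_{\sigma(i)}$, for $\sigma$ a permutation, are distinct. Adding the terms in the order of $i$, we see that $s_\sigma^Z$ takes at most $C^n$ values. Adding them in the order of $\sigma(i)$, we see the same for $s_\sigma^R$. So $n!\leq C^{2n+1}$, which is false for large $n$.
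\end{proof}

We close with a case that remains open. Example \ref{maslov} shows that Theorem \ref{main} does not extend to all NIP theories. We do not know whether it extends to all stable or simple theories eliminating $\exists^\infty$. Finiteness of the dimension is used only to define $\delta$, and any other proof of Proposition \ref{key}, for a suitable notion of generic element, would suffice.

\end{document}
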